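\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\ft{\mathfrak{t}}
\def\fa{\mathfrak{a}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cD{\mathcal{D}}
\def\ep{\varepsilon}
\def\Lm{\Lambda}
\def\tn{\widetilde{\nabla}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Einstein cusps on torus bundles over Ricci-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Einstein metric, hyperK\"ahler manifold, torus bundle, cusp}
\subjclass[2020]{53C25, 53C26}

\begin{abstract}
Fowdar constructed Einstein metrics on $\R\times Y$, where $Y$ is a torus bundle over a hyperK\"ahler manifold whose curvature forms are the K\"ahler forms. We determine all torus bundles, over any compact manifold with a parallel spinor, that carry an Einstein cusp asymptotic to a metric of the same shape. On each of them we construct an infinite dimensional family of complete Einstein metrics. The curvature of the bundle need not be parallel or of constant length. Over an irreducible hyperK\"ahler manifold our criterion is a condition on the lattice of Euler classes.
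\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many Einstein metrics live on bundles whose curvature is parallel, since the Einstein equation then becomes an ordinary differential equation. Calabi's metrics on line bundles are the classical case \cite{Calabi}. Extending examples from \cite{GLPS}, Fowdar \cite[Theorem 1.1]{Fowdar} considered the $\T^k$ bundle, $k=1,2,3$, whose curvature forms are $k$ of the K\"ahler forms of a hyperK\"ahler manifold $M$. He showed that its product with $\R$ has an explicit Einstein metric, which is complete if $M$ is. This requires the K\"ahler classes to be rational, and it leaves unused the remaining $b_2-3$ harmonic $2$-forms of a compact irreducible hyperK\"ahler manifold. In this paper we allow arbitrary torus bundles over a compact base, and we find exactly which of them give Einstein metrics with the same kind of cusp.\\

\noindent\textbf{Outline of paper.}
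Let $(M^m,g_M)$, $m\geq4$, be a compact connected Ricci-flat manifold with Lichnerowicz Laplacian $\Delta_L$ on symmetric $2$-tensors. We call it \emph{stable} if $\Delta_L\geq0$, and \emph{unobstructed} if every element of $\ker\Delta_L$ is tangent to a smooth curve of Ricci-flat metrics. Both properties hold if $M$ has a parallel spinor \cite{Wang,DWW,Nordstrom,AKWW}, and so for all compact hyperK\"ahler, Calabi-Yau, $G_2$ and $Spin(7)$ manifolds.

Let $Y\to M$ be a principal $\T^k$ bundle, $k\geq1$, with a connection $\theta$, and let $h$ be an inner product on the Lie algebra $\ft$ of $\T^k$. Denote by $F^1,\dots,F^k$ the components of $F=d\theta$ in an $h$-orthonormal basis. On $\R_t\times Y$ consider
\begin{equation}\label{cusp}
\hat g:=dt^2+e^{2t}g_M+e^{4t}h(\theta,\theta).
\end{equation}
The end $t\to-\infty$ is a cusp of finite volume. Fowdar's metrics are the case in which the $F^i$ are, up to sign, twice the K\"ahler forms. Write $(F^i\circ F^i)(X,X):=|X\lrcorner F^i|^2$, and normalise $|e^1\wedge e^2|=1$. We say that $(\theta,h)$ is \emph{critical} if $F$ is harmonic and
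\begin{equation}\label{critical}
\int_M\langle F^i,F^j\rangle=2m\vol(M)\,\delta^{ij},\qquad \int_M\Big\langle\sum_iF^i\circ F^i,\kappa\Big\rangle=0
\end{equation}
for all trace-free $\kappa\in\ker\Delta_L$. The first equation only determines $h$, and the second is a finite set of integral conditions. We put
\[n:=m+k,\qquad \Lm:=m+4k,\qquad c:=\sqrt{\Lm/n}.\]
A metric $g$ is \emph{asymptotic to $\hat g$} along an end if $|g-\hat g|_{\hat g}+|\nabla^{\hat g}g|_{\hat g}\to0$ there; no rate is required. It is \emph{asymptotically hyperbolic} if, for some smooth metric $g_\infty$ on $Y$, the tensor $g-(dt^2+e^{2ct}g_\infty)$ decays exponentially in $C^1$ as $t\to+\infty$.

\begin{Th}\label{main}
Let $(M,g_M)$ be a compact, stable and unobstructed Ricci-flat manifold of dimension $m\geq4$. For any $Y$, $\theta$ and $h$ as above the following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(\theta,h)$ is critical.
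\item[(ii)] Some end $(-\infty,t_0)\times Y$ has an Einstein metric asymptotic to $\hat g$.
\item[(iii)] $\R\times Y$ has a complete $\T^k$-invariant metric $g$ with $\Ric(g)=-\Lm g$ which is asymptotic to $\hat g$ as $t\to-\infty$ and asymptotically hyperbolic as $t\to+\infty$.
\end{enumerate}
In this case the metrics in \textup{(iii)} form an infinite dimensional family. More precisely, there are an invariant metric $g_Y$ on $Y$ and a finite dimensional space $\mathcal K$ of invariant tensors such that, for every sufficiently small invariant symmetric tensor $f$ on $Y$, one can arrange that $g_\infty\in g_Y+f+\mathcal K$.
\end{Th}

The metric $\hat g$ itself is Einstein only if the integral conditions hold pointwise, in the form $\langle F^i,F^j\rangle=2m\delta^{ij}$ and $\sum F^i\circ F^i=4k\,g_M$. This is the setting of \cite{Fowdar} and of the Einstein extensions of Alekseevsky and Nikolayevsky \cite{AN}. When it fails, no Einstein metric is asymptotic to $\hat g$ as $t\to+\infty$ (Remark \ref{otherend}), so the second end has to change.

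Einstein metrics with one cusp and one asymptotically hyperbolic end were obtained by Cort\'es and Saha \cite{CS} for the $3$-dimensional Heisenberg group, and by Thompson \cite{Thompson} for all non-flat nilsolitons. In dimension four Li and Liu \cite{LL} found infinite families on circle bundles over surfaces. K\"ahler-Einstein cusps modelled on circle bundles over Calabi-Yau manifolds are studied in \cite{FHJ,KEcusps}; there the curvature of the model is the K\"ahler form. What is new in Theorem \ref{main} is that $F$ is subject to no pointwise condition other than being harmonic.

Suppose now that $M$ is an irreducible hyperK\"ahler manifold, that is, simply connected with holonomy $Sp(m/4)$. Then $H^2(M,\R)=\cH^+\oplus\cH^-$, where $\cH^+$ is spanned by the three K\"ahler forms and $\cH^-$ consists of the harmonic forms of type $(1,1)$ for all three complex structures. The summands are orthogonal for the Beauville-Bogomolov form, which is positive on $\cH^+$ and negative on $\cH^-$. Let $e:\ft^*\to H^2(M,\R)$, $\lambda\mapsto[\lambda(F)]$, be the Euler map of $Y$ and let $W$ be its image.

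\begin{Th}\label{lattice}
Let $M$ be a compact irreducible hyperK\"ahler manifold.
\begin{enumerate}
\item[(a)] $Y$ admits a critical pair if and only if $e$ is injective and
\[W=(W\cap\cH^+)\oplus(W\cap\cH^-).\]
\item[(b)] This holds for some hyperK\"ahler metric in the deformation class of $g_M$ if and only if $e$ is injective, $W$ is non-degenerate, and neither $W$ nor $W^\perp$ is a negative definite subspace containing an MBM class.
\end{enumerate}
\end{Th}

The MBM classes are certain non-zero integral classes introduced by Amerik and Verbitsky, see \cite{AV}. On a K3 surface they are the multiples of the classes of square $-2$. Fowdar's bundles have $W\subset\cH^+$, whereas Theorem \ref{lattice} allows every rank up to $b_2(M)$. Taking $W=H^2(M,\R)$ shows that \emph{every} compact irreducible hyperK\"ahler metric occurs as a base, with no rationality assumption.

Our metrics are not explicit, we make no claim of special holonomy, and unlike \cite{Fowdar} we need $M$ to be compact. For bundles that fail the criterion we do not decide whether there are Einstein cusps of another shape, along which the metric on $M$ degenerates.

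Section \ref{prelim} contains the curvature formulae and a model metric. The theorems are proved in Section \ref{proofs}, and Section \ref{examples} gives examples. We perturb the model in the Bianchi gauge, following the general scheme of \cite{GL,Biquard}. The curvature is in general unbounded in the cusp, and the components in $\ker\Delta_L$ are treated separately by integrating an ordinary differential equation out of the cusp.

\section{Preliminaries}\label{prelim}

We use the conventions of \cite{Besse}. With $\beta:=\delta+\frac12d\tr$, every metric satisfies
\begin{equation}\label{standard}
\Ric'=\tfrac12\Delta_L-\delta^*\beta,\qquad \beta\delta^*=\tfrac12(\nabla^*\nabla-\Ric),\qquad\beta\Ric=0.
\end{equation}
Primes denote linearisations and dots denote $t$-derivatives.

\subsection{Ricci-flat manifolds}
Give the bundle $E:=\R\partial_t\oplus TM\oplus\ft$ over $M$ the metric $1:=dt^2+g_M+h$ and the product connection $\nabla$. Tensors on $E$ are the translation invariant tensors on the Ricci-flat product $M\times\R^{k+1}$. Let $\Delta$ be the Lichnerowicz Laplacian of this product. It commutes with $d$, $\delta$, $\delta^*$, $\tr$ and the projections to the summands of $E$, and it is non-negative by stability. Let $\Pi$ be the $L^2$-projection onto its kernel and $\Pi^\perp:=\mathrm{Id}-\Pi$.

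On $1$-forms the kernel consists of the parallel forms. On $S^2E^*$ the kernel $K$ is spanned by $\ker\Delta_L$ and the parallel tensors. If $\kappa\in K$ then $\tr\kappa$ is constant and $\delta\kappa$ is parallel, so $\|\delta\kappa\|^2=\langle\kappa,\delta^*\delta\kappa\rangle=0$. We split $K=K_0\oplus K_1$, where
\[K_0:=\{\kappa\in K:\kappa(\partial_t,\cdot)=0\},\qquad K_1:=\{dt\odot\xi:\xi\text{ a parallel section of }E^*\},\]
and we write $\Pi_0$ for the projection onto $K_0$.

On $1$-forms $\delta\delta^*=\frac12(\Delta+d\delta)\leq\Delta$. Hence $\delta^*$ and its adjoint $\delta$ have norm at most $\sqrt\lambda$ between the $\lambda$-eigenspaces of $\Delta$, and so
\begin{equation}\label{div}
\|\delta\gamma\|_{L^2}^2\leq\langle\Delta\gamma,\gamma\rangle_{L^2}\qquad\text{for all }\gamma\in\Gamma(S^2E^*).
\end{equation}

\subsection{Invariant metrics on torus bundles}
For positive functions $\rho,\sigma$ of $t$ put
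\[g_{\rho,\sigma}:=dt^2+\rho^2g_M+\sigma^2h(\theta,\theta),\quad x:=\frac{\dot\rho}{\rho},\quad y:=\frac{\dot\sigma}{\sigma},\quad s:=\frac{\sigma^2}{\rho^4},\quad H:=mx+ky.\]
We identify $\T^k$-invariant tensors on $\R\times Y$ with $t$-dependent tensors on $E$, using the orthonormal frames $e_A$ formed by $\partial_t$, horizontal lifts divided by $\rho$, and vertical fields divided by $\sigma$. Then $g_{\rho,\sigma}$ corresponds to $1$, and its Levi-Civita connection acts by
\begin{equation}\label{connection}
\tn=D+\Gamma+\sqrt s\,\Gamma_F,\qquad D:=(\partial_t,\rho^{-1}\nabla).
\end{equation}
Here $\Gamma(e_A)$ is $x$ or $y$ times the infinitesimal rotation in the plane of $\partial_t$ and $e_A$. The term $\Gamma_F$ is linear in $F$, does not involve $\partial_t$, and satisfies $\Gamma_F(e_A)e_A=0$.

Define
\[\cE(u):=\Ric(g_{\rho,\sigma}+u)+\Lm(g_{\rho,\sigma}+u).\]
Let $\fa(u)$ stand for various smooth functions of $u$, $|u|<1$, and let $*$ stand for contractions. For any $u$, invariant or not,
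\begin{equation}\label{expansion}
\cE(u)=\cE(0)+\Lm u+\tn\big(\fa(u)*\tn u\big)+\fa(u)*\tn u*\tn u .
\end{equation}
Introduce the section
\[\Theta:=\Big(2k\,g_M-\tfrac12\sum_iF^i\circ F^i\Big)\oplus\Big(\tfrac12\langle F^i,F^j\rangle-m\delta^{ij}\Big)\]
of $S^2T^*M\oplus S^2\ft^*$. Condition \eqref{critical} says exactly that $\Pi\Theta=0$. The submersion formulae \cite[Chapter 9]{Besse} give
\begin{align}\label{E0}
\cE(0)={}&\rho^{-2}\Ric(g_M)\pm\tfrac12\rho^{-1}\sqrt s\,\delta F+s\Theta+(\Lm-\dot H-mx^2-ky^2)\,dt^2\\
&+(\Lm-2ks-\dot x-Hx)\,g_M+(\Lm+ms-\dot y-Hy)\,h,\nonumber
\end{align}
where $\delta F$ lies in the block $T^*M\otimes\ft^*$. For $\hat g$ we have $(x,y,s)=(1,2,1)$, and the three brackets vanish.

When $\rho=1$, $\sigma=\tau$ is constant and $u$ is invariant and independent of $t$, the Ricci tensor of $g_{\rho,\sigma}+u$ is a polynomial $R(u)+\tau R_1(u)+\tau^2R_2(u)$. In particular $R(u)$ is the Ricci tensor of the metric $1+u$ on $M\times\R^{k+1}$. For general $\rho,\sigma$ and invariant $u$, the terms of the Ricci tensor that involve no $t$-derivative of $u$, $\rho$ or $\sigma$ are
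\[\rho^{-2}R(u)+\rho^{-1}\sqrt s\,R_1(u)+sR_2(u).\]
We put $B:=R_1'(0)$, a first order operator on $M$. The block $T^*M\otimes(\R\oplus\ft)^*$ of $S^2E^*$ is called \emph{mixed}.

\begin{Prop}\label{cancel}
Suppose that $g_M$ is stable and unobstructed and that $\delta F=0$.
\begin{enumerate}
\item[(a)] $R'(0)\Pi=0$, $\Pi R'(0)=0$, and $\Pi R''(0)(\kappa,\kappa)=0$ for $\kappa\in K$.
\item[(b)] $\Pi Bu=0$ if $u\in K$ or if $u$ has no mixed part.
\item[(c)] If $p$ is small and parallel then $R(p)=0$, $R_1(p)=0$ and $\Pi R'(p)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $1+u=\bar g+G(\vartheta,\vartheta)$, where $\bar g$ is a metric on $M$, $G$ is a field of inner products on $\R\oplus\ft$, and $\vartheta=(dt,\tau\theta)+A$ for a $1$-form $A$ on $M$. In a frame adapted to $\vartheta$, the diagonal blocks of the Ricci tensor are even in $d\vartheta$, and the mixed block is
\begin{equation}\label{mixed}
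\pm\tfrac12(\det G)^{-1/2}\,\delta_{\bar g}\big((\det G)^{1/2}G\,d\vartheta\big),
\end{equation}
see \cite[Section 2]{Lott}. So if $dA=0$, then $R_1(u)$ is \eqref{mixed} with $(0,F)$ in place of $d\vartheta$.

(a) The first two identities follow from \eqref{standard}, because elements of $K$ are divergence free with constant trace. Every $\kappa\in K$ is tangent to a curve along which $\bar g$ is Ricci-flat, $G$ is constant and $A$ is parallel for $g_M$. Along this curve $R=0$. Differentiating twice and applying $\Pi$ gives the third identity, which is the vanishing of Koiso's obstruction \cite{Koiso}.

(b) If $u$ has no mixed part then $A=0$. As $\delta F=0$, the linearisation of \eqref{mixed} is the $g_M$-codifferential of a $2$-form, so it is orthogonal to parallel $1$-forms. If $u\in K$ is mixed, it is tangent to a curve with $\bar g=g_M$, $G$ fixed and $A$ parallel. Along this curve $R_1=0$.

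(c) The metric $1+p$ has Levi-Civita connection $\nabla$, so $R(p)=0$. Its data $\bar g,G,A$ are parallel. If $Q$ is a parallel symmetric endomorphism of $TM$, then $QF+FQ$ is harmonic, since parallel bundle maps commute with the Laplacian. Its divergence is $Q^{ab}\nabla_aF_{b\,\cdot}$, which therefore vanishes. Taking $Q=\bar g^{-1}$ gives $\delta_{\bar g}F=0$, and so $R_1(p)=0$.

The Lichnerowicz Laplacian of $1+p$ has the form $L((1+p)^{-1})$, where $L(Q)$ is linear in the parallel tensor $Q$. By \eqref{standard}, $\Pi R'(p)=\frac12\Pi L((1+p)^{-1})$. Differentiating at $p=0$ and polarising (a) gives $\Pi L(Q)\Pi=0$ for all parallel symmetric $Q$. On the universal cover, $L(Q)$ is a linear combination of the Laplacians along the irreducible de Rham factors, plus a constant coefficient operator on the Euclidean factor. Hence it commutes with $\Delta$, and $\Pi L(Q)=\Pi L(Q)\Pi=0$.
\end{proof}

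\subsection{A model metric}
We need a second choice of $\rho,\sigma$ for which the three brackets in \eqref{E0} vanish. For $2$-step nilsolitons it gives Thompson's Einstein metric \cite{Thompson}. We include a proof because we need the rates.

\begin{Prop}\label{ode}
There are positive functions $a,b$ on $\R$ such that, for every $\ep>0$, the three brackets in \eqref{E0} vanish for $\rho=\ep a$ and $\sigma=\ep^2b$. The functions $x,y,s$ do not depend on $\ep$ and are bounded with all their derivatives. Moreover $x\geq1$, $y>0$ and
\begin{equation}\label{rates}
\sqrt s+|x-c|+|y-c|+|\dot x|+|\dot y|\leq C(1+a)^{-1}.
\end{equation}
As $t\to-\infty$, the functions $ae^{-t}$, $be^{-2t}$, $x$, $y$, $s$ tend exponentially to $1,1,1,2,1$. As $t\to+\infty$, the functions $ae^{-ct}$ and $be^{-ct}$ tend exponentially to positive limits.
\end{Prop}

\begin{proof}
Put $N=m+2k$ and $\zeta=2x-y$, so that $x=(H+k\zeta)/N$. The last two brackets vanish if and only if
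\[\dot s=-2\zeta s,\qquad\dot\zeta=\Lm(1-s)-H\zeta,\qquad\dot H=n\Lm-mks-H^2,\]
the first equation being the definition of $s$. At the equilibrium $(s,\zeta,H)=(1,0,N)$ the eigenvalues are $-2N$ and the two roots of $\gamma^2+N\gamma=2\Lm$. Take the branch of the unstable curve on which $s<1$ and $\zeta>0$.

These two inequalities are preserved, so $s$ decreases. Since $N^2-H^2\leq\dot H\leq n\Lm-H^2$ and $H\to N$ as $t\to-\infty$, we have $N\leq H\leq nc$. Thus $\zeta$ is bounded, the solution is global, and $x\geq1$. Also $y>0$, because $\dot y>0$ wherever $y=0$. For $t\geq0$ the second equation bounds $\zeta$ away from $0$, so $s\to0$ exponentially. It follows that $H\to nc$ and $\zeta\to c$ exponentially, and then that $s$, $H-nc$ and $\zeta-c$ are $O(e^{-2ct})$.

The first bracket equals $\mathcal C:=H^2-mx^2-ky^2+mks-(n-1)\Lm$, which satisfies $\dot{\mathcal C}=-2H\mathcal C$. It is bounded as $t\to-\infty$, so it vanishes. Finally define $a$ by $\dot a=xa$ and $ae^{-t}\to1$ at $-\infty$, and put $b=a^2\sqrt s$.
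\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{lattice}}\label{proofs}

Clearly (iii) implies (ii). We first show that (ii) implies (i). Sections \ref{setup} to \ref{ends} then show that (i) implies (iii).

\subsection{The obstruction}\label{obstruction}
Let $\hat g+u$ be as in (ii), so that $\rho=e^t$, $|u|+|\tn u|\to0$ and $\cE(u)=\lambda(1+u)$ for a constant $\lambda$. Fix a bump function $\phi$ of integral $1$ and a smooth section $\kappa$ of $S^2E^*$. We integrate the equation against $\phi(t-t_j)\kappa$, using a $t$-independent invariant volume form on $Y$, and let $t_j\to-\infty$. The covariant derivative of this test tensor is $O(\rho^{-1})$.

The fibres have diameter $O(\rho^2)$, so $u$ differs from its $\T^k$-average by $o(\rho^2)$. Integrating by parts once in \eqref{expansion}, we see that replacing $u$ by its average changes the integral by $o(1)$. So we may take $u$ invariant, with $|u|+|Du|=o(1)$. By \eqref{connection}, \eqref{expansion} and \eqref{E0},
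\[\cE(u)=\rho^{-2}R(u)+\rho^{-1}R_1(u)+\Theta+\partial_t(\fa(u)*Du)+o(1).\]
Therefore
\begin{equation}\label{tested}
\int\phi(t-t_j)\,\big\langle\rho^{-2}R(u)+\rho^{-1}R_1(u)+\Theta-\lambda1,\ \kappa\big\rangle_{L^2(M)}\,dt\longrightarrow0 .
\end{equation}
After an integration by parts, $\langle R(u),\kappa\rangle$ and $\langle R_1(u),\kappa\rangle$ are smooth functions of $u\in C^1(M)$. Since $\nabla u=o(\rho)$, they equal $\langle R(0),\kappa\rangle+o(\rho)$ and $\langle R_1(0),\kappa\rangle+o(1)$. The leading orders of \eqref{tested} thus give $R(0)=0$ and $R_1(0)=0$. So $g_M$ is forced to be Ricci-flat, and $\delta F=0$.

Now take $\kappa\in K$. Let $p(t)$ be the $L^2$-projection of $u(t)$ to the parallel tensors. Then $p\to0$ and $\|u-p\|_{C^1(M)}\leq C\|\nabla u\|_{C^0}=o(\rho)$. By Proposition \ref{cancel}(c) and Taylor's theorem at $p$,
\[\langle R(u),\kappa\rangle=o(\rho^2),\qquad\langle R_1(u),\kappa\rangle=o(\rho).\]
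Hence $\langle\Theta-\lambda1,\kappa\rangle=0$. Taking $\kappa=dt^2$ gives $\lambda=0$, and then $\Pi\Theta=0$. This proves (i).

\begin{Rem}\label{otherend}
If an Einstein metric is asymptotic to $\hat g$ as $t\to+\infty$, let $t_j\to+\infty$ instead. The test tensors now have bounded derivative, and \eqref{expansion} and \eqref{E0} give $\langle\Theta-\lambda1,\kappa\rangle=0$ for every $\kappa$. So $\Theta=0$.
\end{Rem}

\subsection{The gauged equation}\label{setup}
From now on $(\theta,h)$ is critical, $\rho=\ep a$ and $\sigma=\ep^2b$. Thus $\cE(0)=s\Theta$ and $\Pi\Theta=0$. We take $\ep$ small. Constants are independent of $\ep$ unless we say otherwise.

Let $g_0$ be the metric $dt^2+\rho^2g_M+\sigma^2h$ on $\R\times M\times\ft$, which has connection $D+\Gamma$. Let $\beta_0$ and $\delta_0^*$ be its operators, and put
\[P:=\tfrac12\Delta_L^{g_0}+\Lm,\qquad P_1:=\beta_0\delta_0^*.\]
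These four operators are built from $\partial_t$, $\Delta$, $d$, $\delta$, $\delta^*$, traces and block projections, so they commute with $\Delta$ and $\Pi$. By \eqref{standard}, \eqref{connection} and \eqref{expansion},
\begin{equation}\label{lin}
\cE'(0)u=(P-\delta_0^*\beta_0)u+\rho^{-1}\sqrt s\,Bu+\sqrt s\,(C_1\dot u+C_0u),
\end{equation}
where $C_0,C_1$ are bundle maps that are polynomial in $x,y,\sqrt s$ and $F$.

Let $\chi$ be a cut-off function of $\rho$, equal to $1$ for $\rho\leq1$ and to $0$ for $\rho\geq2$. Since $\Pi\Theta=0$, and by Proposition \ref{cancel}(b), we can define
\[\psi:=-2\Delta^{-1}\Theta\in K^\perp,\qquad J:=-2\Delta^{-1}B:K_0\to K^\perp.\]
Our unknowns are a curve $q(t)$ in $K_0$ and a curve $v(t)$ in $K^\perp$. We set
\[z_0:=\chi\rho^2s\psi,\qquad z:=\chi\rho\sqrt s\,Jq+v,\qquad U:=z_0+q+z,\]
and we shall solve
\begin{equation}\label{gauged}
\cF(q,v):=\big(\Pi_0\cE(U),\ \Pi^\perp\cE(U)+\delta_0^*\beta_0(z_0+z)\big)=0.
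\end{equation}
The $K_1$-component of the Einstein equation has been omitted. It will be recovered from the Bianchi identity.

Fix an integer $l>m/2+2$ and write $|\cdot|$ for the norm of the Sobolev algebra $L^2_l(M)$. For a number $\nu\in(1,2)$, to be chosen below, put
\[r:=\frac{\rho}{1+\rho},\qquad\bar w:=\Big(\frac a{1+a}\Big)^\nu,\qquad w:=\frac{\bar w}{(1+a)^{1/2}},\qquad[v]:=r^{-1}|v|+|Dv|+r|D^2v|.\]
The domain and the target of $\cF$ are the Banach spaces with norms
\begin{align*}
\|(q,v)\|&:=\||q|/w\|_{L^2(-\infty,0)}+\|(|\dot q|+|\ddot q|+[v])/w\|_{L^2(\R)},\\
\|(f_0,f_\perp)\|&:=\|(|f_0|+r|f_\perp|)/w\|_{L^2(\R)}.
\end{align*}
Note that $q$ may have a non-zero limit at $+\infty$. By \eqref{rates} and the inequality $\sup|f|^2\leq2\int|f||\dot f|$, the norm $\|(q,v)\|$ controls $\|[z]/w\|_{L^2}$ and
\begin{equation}\label{sup}
|q|/\bar w+|\dot q|/w+(|z|+r|Dz|)/(r^{1/2}w)\leq C\|(q,v)\|.
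\end{equation}
Considering separately the ranges $a\leq1$, $1\leq a\leq\ep^{-1}$ and $a\geq\ep^{-1}$, and using $1<\nu<2$, one finds
\begin{equation}\label{weights}
\begin{gathered}
\bar w/r\leq C\ep^{-1},\qquad\|\rho^{-1}\bar w^2/w\|_{L^2}\leq C\ep^{-1},\qquad\|r^2s/w\|_{L^2}\leq C\ep^{3/2},\\
r\sqrt s\leq C\ep,\qquad r\sqrt s\leq C\ep^{1/4}(1+a)^{-3/4}.
\end{gathered}
\end{equation}

\subsection{The linear theory}
Write $\mu:=(1+\rho^{-2}\Delta)^{1/2}$. On the image of $\Pi^\perp$ it controls both $r^{-1}$ and $\rho^{-1}\nabla$.

\begin{Prop}\label{coercive}
Let $(L,e^\varphi)$ be either $(P,r/w)$ or $(P_1,r^2)$. For small $\ep$, every $v$ with compact support in $t$ and $\Pi v=0$ satisfies
\begin{equation}\label{energy}
\int\langle Lv,v\rangle_{L^2(M)}\,e^{2\varphi}dt\geq C^{-1}\int\big(\|\dot v\|_{L^2(M)}^2+\|\mu v\|_{L^2(M)}^2\big)e^{2\varphi}dt.
\end{equation}
Moreover $P$ has a uniformly bounded inverse from the space of $f_\perp$ to the space of $v$.
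\end{Prop}

\begin{proof}
We have
\[2L=-\partial_t^2-H\partial_t+\cU,\qquad\cU=\rho^{-2}\Delta+\rho^{-1}xA_1+A_2,\]
where $A_1$ is a fixed first order operator on $M$ and $A_2$ is a bundle map, polynomial in $x,y,\dot x,\dot y$. With $\tilde v=e^\varphi v$, twice the left side of \eqref{energy} equals
\[\int\Big(\|\partial_t\tilde v\|^2+\big\langle\big(\cU+\dot\varphi(H-\dot\varphi)+\tfrac12\dot H\big)\tilde v,\tilde v\big\rangle\Big)dt.\]
As $\dot\varphi$ is bounded, it suffices to bound the operator in the second term from below by $C^{-1}\mu^2$. For all $t$ we have $\cU\geq\frac12\mu^2-C$ on the image of $\Pi^\perp$.

Let $\cU_\infty$ be obtained from $\cU$ by putting $x=y=c$ and $\dot x=\dot y=0$. It is the corresponding operator for a warped product whose curvature tensor is that of constant curvature $-c^2$ plus $\rho^{-2}\mathrm{Rm}(g_M)$. For $P_1$ we get $\cU_\infty\geq\Lm$ from \eqref{standard}. For $P$, let $\mathring R$ be the curvature action of $g_M$. Then
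\[\langle\cU_\infty u,u\rangle=\int_M\Big(\sum_{e_A\perp\partial_t}|\nabla^{g_0}_{e_A}u|^2-2\rho^{-2}\langle\mathring Ru,u\rangle-2c^2|u|^2+2c^2(\tr u)^2\Big).\]
Let $\gamma$ and $\alpha$ be the restrictions of $u$ and $u(\partial_t,\cdot)$ to $TM\oplus\ft$. The components of $\nabla^{g_0}_{e_A}u$ along $TM\oplus\ft$ are $\rho^{-1}\nabla_A\gamma_{BC}+c(\delta_{AB}\alpha_C+\delta_{AC}\alpha_B)$. Discarding the other components, the first two terms of the integral are at least
\[\rho^{-2}\langle\Delta\gamma,\gamma\rangle-4c\rho^{-1}\langle\delta\gamma,\alpha\rangle+(2n+2)c^2\|\alpha\|^2 .\]
This is non-negative by \eqref{div}. Hence $\cU_\infty\geq-2c^2$.

As $t\to+\infty$ we have $\cU\geq\cU_\infty-o(1)\mu^2$, $H\to nc$ and $\dot H\to0$, uniformly in $\ep$. For $P_1$ we have $0<\dot\varphi\leq2x<H$. For $P$, the function $\dot\varphi$ lies within $o(1)$ of $[c/2,3c/2]$, so $\dot\varphi(H-\dot\varphi)\geq\frac94c^2-o(1)$ because $n\geq5$. A convex combination of the two lower bounds for $\cU$ now gives the required bound for $t\geq T$, with $T$ independent of $\ep$. For $t\leq T$ we have $\rho\leq\ep a(T)$, so $\mu$ is large and $\cU\geq\frac12\mu^2-C$ suffices. This proves \eqref{energy}.

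To solve $Pv=f$, restrict to an eigenspace of $\Delta$, where $\mu$ is a function of $t$ with $|\dot\mu|\leq C\mu$. In the norm of $L^2(e^{2\varphi}dt)$, the Lax-Milgram theorem gives a solution with $\|\dot v\|+\|\mu v\|\leq C\|f\|$. Test the equation with $\min(\mu,j)^2e^{2\varphi}v$, absorb the lower order terms, and let $j\to\infty$. This gives $\|\mu\dot v\|+\|\mu^2v\|\leq C\|f\|$, and the equation then bounds $\|\ddot v\|$. The constants do not depend on the eigenvalue, so we may sum over the eigenspaces with the weights defining $L^2_l(M)$.
\end{proof}

\begin{Prop}\label{inverse}
For a suitable $\nu\in(1,2)$ and small $\ep$, the operator $\cF'(0)$ is bounded and has a uniformly bounded right inverse.
\end{Prop}

\begin{proof}
Write $\langle q\rangle:=|q|+|\dot q|+|\ddot q|$. Since $z_0$ and its derivatives along $\partial_t$ and $\nabla$ are $O(\rho^2s)$ and are supported in $\rho\leq2$, formula \eqref{expansion} gives
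\[(\cE'(z_0)-\cE'(0))(q+z)=\chi sR''(0)(\psi,q)+O(rs\langle q\rangle)+O(rs[z]).\]
The definition of $J$ gives
\[P(\chi\rho\sqrt s\,Jq)+\rho^{-1}\sqrt s\,Bq=O(\sqrt s\,\langle q\rangle).\]
We combine these with \eqref{lin}, with $\Pi Bq=0$, and with the fact that $P-\delta_0^*\beta_0$ commutes with $\Pi$. The result is
\[\cF'(0)(q,v)=(\cD q+\mathcal Bv,\ Pv)+(f_0,f_\perp),\]
where $|\mathcal Bv|\leq C[v]$, $\ |f_0|+r|f_\perp|\leq Cr\sqrt s\,(\langle q\rangle+[v])$, and
\[\cD q:=\Pi_0\big((P-\delta_0^*\beta_0)q+\sqrt s\,(C_1\dot q+C_0q)+sBJq+sR''(0)(\psi,q)\big).\]
By \eqref{weights} the remainder $(f_0,f_\perp)$ has operator norm $O(\ep^{1/4})$. The main part is triangular. By Proposition \ref{coercive}, it remains to find a right inverse of $\cD$.

If the slices of $dt^2+g_t$ have shape operator $S$, then the part of the Ricci endomorphism tangent to the slices is $\Ric(g_t)-\dot S-(\tr S)S$. At $g_0$, the linearisation of $\Ric(g_t)$ in the direction $q$ is $\rho^{-2}R'(0)q=0$. Hence
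\[-2\cD q=\ddot q+M_1(t)\dot q+M_0(t)q\]
is an ordinary differential operator on $K_0$, independent of $\ep$ and $\nu$. Its coefficients converge as $t\to-\infty$. By \eqref{rates}, as $t\to+\infty$ they differ by $O(a^{-1})$ from those of
\[\ddot q+nc\,\dot q+c(\tr\dot q)(g_M+h).\]

Choose $\nu\in(1,2)$ which is not the real part of a characteristic root of the limiting operator at $-\infty$. By the Fourier transform, that operator is invertible from $e^{\nu t}L^2_2(\R)$ to $e^{\nu t}L^2(\R)$. By perturbation we obtain a bounded right inverse of $\cD$ on $(-\infty,-T]$ for large $T$. We extend each solution to $\R$ by solving the initial value problem.

For large $t$ we have $M_1\geq c$ as a quadratic form, while $w$ is comparable to $e^{-ct/2}$. So the initial value problem for $\partial_t+M_1$ is boundedly solvable in $wL^2(T,\infty)$. The operator $\dot q\mapsto M_0\int_T^t\dot q$ has small norm on this space when $T$ is large, because $M_0=O(e^{-ct})$. Hence the extension satisfies the required bound.
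\end{proof}

\subsection{The nonlinear equation}

\begin{Prop}\label{solve}
For small $\ep$, equation \eqref{gauged} has a solution with $\|(q,v)\|\leq C\ep^{3/2}$.
\end{Prop}

\begin{proof}
By \eqref{expansion} and \eqref{lin},
\[\cE(z_0)+\delta_0^*\beta_0z_0=s\Theta+Pz_0+\rho^{-1}\sqrt s\,Bz_0+O(r^2s).\]
The first three terms on the right are orthogonal to $K$. For the third this is Proposition \ref{cancel}(b), since $\psi$ has no mixed part. Their sum is $O(rs)$, because $\frac12\Delta\psi=-\Theta$. So $\|\cF(0)\|\leq C\|r^2s/w\|_{L^2}\leq C\ep^{3/2}$.

Next put
\[X:=(q,r\dot q,z,rDz),\qquad Z:=(\ddot q,\ r^{-1}\dot q,\ r^{-2}z,\ r^{-1}Dz,\ D^2z).\]
We claim that
\begin{equation}\label{structure}
\cE(U)=\rho^{-2}R(q)+\rho^{-1}\mathcal A_0(t,q)+\mathcal A(t,X)\cdot Z,
\end{equation}
where $\mathcal A_0$ and $\mathcal A$ are smooth maps on a ball in $L^2_l(M)$ whose derivatives are bounded uniformly in $t$ and $\ep$. Indeed, by \eqref{connection} and \eqref{expansion}, $r^2\cE(U)$ is a uniformly smooth function of $U$ and $rDU$, plus such a function times $r^2D^2U$. So it suffices to consider $Z=0$. In that case the terms of $\cE(U)$ other than $\rho^{-2}R(q)$ are of three kinds.
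\begin{itemize}
\item Terms that contain $z_0$ are $O(s)$.
\item The other terms with a derivative along $M$ carry a factor $\rho^{-1}$.
\item The remaining terms are functions of $q,x,y,\dot x,\dot y$ and $\sqrt sF$. Their sum vanishes when $x=y=c$ and $\dot x=\dot y=s=0$, because $dt^2+e^{2ct}\gamma$ has Ricci curvature $-\Lm$ for every constant inner product $\gamma$ on $\R^n$.
\end{itemize}
By \eqref{rates} the first and third kinds are $O(a^{-1})=O(\ep\rho^{-1})$. This proves the claim.

We now bound $\cF''$ on the ball of radius $\ep$. The gauge term is affine and does not contribute. By \eqref{sup}, $|X|/\bar w$ and $\|r|Z|/w\|_{L^2}$ are at most $C\|(q,v)\|$. So the last term of \eqref{structure} contributes at most $C\sup(\bar w/r)$, and the middle term at most $C\|\rho^{-1}\bar w^2/w\|_{L^2}$. The latter bound also holds for $\rho^{-2}\Pi^\perp R(q)$, since $r\rho^{-2}\leq\rho^{-1}$. It holds for $\rho^{-2}\Pi_0R(q)$ as well: Proposition \ref{cancel}(a) gives $|\Pi R''(q)|\leq C|q|\leq C\ep\bar w\leq C\rho$. By \eqref{weights} we conclude that $\|\cF''\|\leq C\ep^{-1}$.

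Let $\mathcal G$ be the right inverse from Proposition \ref{inverse}. The map $f\mapsto f-\cF(\mathcal Gf)$ sends a ball of radius $C\ep^{3/2}$ to itself, with Lipschitz constant $O(\ep^{1/2})$. Its fixed point gives the solution.
\end{proof}

By \eqref{sup} and \eqref{weights} this solution satisfies
\begin{equation}\label{small}
r^{-1}|U|+|DU|\leq C\ep^{1/2}.
\end{equation}
It is also smooth. Indeed $U$ is $C^1$, and by \eqref{gauged} the expression $\cE(U)+\delta_0^*\beta_0U$, which is quasilinear elliptic in $U$, takes values in $K$. Differentiating along $M$ and using elliptic regularity, we find that all derivatives of $U,\dot U,\ddot U$ along $M$ are locally in $L^2$. The coefficient of $\ddot U$ in \eqref{gauged} is close to $-\frac12$, so we can solve for $\ddot U$ and obtain regularity in $t$ by induction.

\subsection{Removing the gauge}

\begin{Prop}\label{einstein}
For small $\ep$, the solution of Proposition \ref{solve} satisfies $\cE(U)=0$.
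\end{Prop}

\begin{proof}
Put $g=g_{\rho,\sigma}+U$ and $\Upsilon=\beta_0(z_0+z)$, so that $\Pi\Upsilon=0$. Equation \eqref{gauged} says that
\[\cE(U)=dt\odot\xi-\delta_0^*\Upsilon\]
for a curve $\xi(t)$ of parallel sections of $E^*$. In this proof we use the norm of $L^2(\R\times M,\,r^4dt\,d\!\vol_M)$. The quantities $I:=\|D\Upsilon\|+\|r^{-1}\Upsilon\|$ and $\|\xi\|$ are finite, by the definition of our spaces and by \eqref{structure}. Also $\|\cE(U)\|\leq C(I+\|\xi\|)$.

The term $\Gamma_F$ does not contribute to the divergence of $dt\odot\xi$. So the Bianchi identity $\beta_g\cE(U)=0$ reads
\begin{equation}\label{bianchi}
\beta_0(dt\odot\xi)-P_1\Upsilon=\sqrt s\,F*\delta_0^*\Upsilon+D(b_1*\cE(U))+b_0*\cE(U).
\end{equation}
Here $b_1=O(|U|)$ and $b_0=O(|U|+|DU|)$, so that $r^{-1}b_1$ and $b_0$ are $O(\ep^{1/2})$ by \eqref{small}. A direct computation gives
\[\beta_0(dt\odot\xi)=-\tfrac12(\dot\xi+G\xi),\]
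where $G$ acts on the three summands of $E^*$ by $2H$, $H+x$ and $H+y$. In particular this term is orthogonal to $\Upsilon$ on each slice.

Pair \eqref{bianchi} with $\Upsilon$. Using \eqref{energy}, which extends to $\Upsilon$ by density, and $r\sqrt s\leq C\ep$, we get $I^2\leq C\ep^{1/2}(I+\|\xi\|)I$. Hence $I\leq C\ep^{1/2}\|\xi\|$.

Applying $\Pi$ to \eqref{bianchi} gives
\[\dot\xi+G\xi=\dot f_1+f_2,\qquad\|f_1\|+\|f_2\|\leq CI+C\ep^{1/2}\|\xi\|.\]
Pair this equation with $\xi-f_1$. Since $G-2\dot r/r\geq H-2x\geq2$, we obtain $\|\xi\|\leq CI+C\ep^{1/2}\|\xi\|$. For small $\ep$ the two inequalities force $I=0$ and $\xi=0$.
\end{proof}

\subsection{The two ends}\label{ends}

\begin{proof}[End of the proof of Theorem \ref{main}]
Fix a small $\ep$; constants may now depend on it. The invariant metric $g=g_{\rho,\sigma}+U$ is Einstein by Proposition \ref{einstein}, and complete by \eqref{small}.

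As $t\to-\infty$, \eqref{sup} gives $|U|+|DU|=O(e^{(\nu-1)t})$. By Proposition \ref{ode}, $g$ is asymptotic to $\hat g$ once we use $t+\log\ep$ as the coordinate on $\R$. As $t\to+\infty$, the curve $q$ converges to some $q_\infty\in K_0$, and $U-q_\infty$ is $O(e^{-ct/2})$ together with its $D$-derivative. Since $\rho e^{-ct}$ and $\sigma e^{-ct}$ converge exponentially, $g$ is asymptotically hyperbolic. The metric $g_\infty$ has components $g_M+h+q_\infty$ in an orthonormal frame of
\[g_Y:=\lim_{t\to\infty}e^{-2ct}\big(\rho^2g_M+\sigma^2h(\theta,\theta)\big).\]
This proves (iii).

For the last statement, let $f$ be a smooth section of $S^2(TM\oplus\ft)^*$. Add $(1-\chi)f$ to $U$, leaving the gauge term of \eqref{gauged} as it is. The change is supported where $\rho\geq1$. There the proof of \eqref{structure} applies with $q+(1-\chi)f$ in place of $q$, and $\rho^{-1}/w$ is square integrable. So $\cF$ changes by $O(\|f\|_{L^2_{l+2}})$ in $C^1$ on the ball of radius $\ep$. For small $f$ the contraction argument, \eqref{small}, the regularity argument and Proposition \ref{einstein} all apply as before. The new $g_\infty$ has components $g_M+h+f+q_\infty$ for some $q_\infty\in K_0$, so we may take $\mathcal K=K_0$.
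\end{proof}

\subsection{HyperK\"ahler bases}

\begin{proof}[Proof of Theorem \ref{lattice}]
(a) Choose $\theta$ with harmonic curvature. The first equation of \eqref{critical} has a solution $h$ if and only if $e$ is injective. In that case the $F^i$ are a fixed multiple of an $L^2$-orthonormal basis of $W$.

We view $2$-tensors as endomorphisms. Conjugation by the complex structures $I_1,I_2,I_3$ splits $\kappa\in\ker\Delta_L$ as $\kappa_0+\kappa_1+\kappa_2+\kappa_3$. Here $\kappa_0$ commutes with all three, while $\kappa_j$ commutes with $I_j$ and anticommutes with the other two. Composition with a parallel endomorphism commutes with the Lichnerowicz Laplacian, so $I_1\kappa_0$ and $I_j\kappa_j$ are harmonic $2$-forms. The form $I_1\kappa_0$ commutes with $I_1$ and anticommutes with $I_2$. Since $h^{2,0}=1$, it is a multiple of $I_1$. The form $I_j\kappa_j$ commutes with all three complex structures, so it lies in $\cH^-$. Thus the trace-free part of $\ker\Delta_L$ is $I_1\cH^-\oplus I_2\cH^-\oplus I_3\cH^-$.

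Write $F^i=\sum_jf^i_jI_j+F^i_-$, with constants $f_j^i$ and $F_-^i\in\cH^-$. Then
\[F^i\circ F^i=\sum_j(f^i_j)^2\,\mathrm{Id}-(F_-^i)^2-2\sum_jf^i_jI_jF^i_-.\]
If $\gamma\in\cH^-$, the only term that is not pointwise orthogonal to $I_j\gamma$ is $-2f^i_jI_jF^i_-$. So the second equation of \eqref{critical} is equivalent to $\sum_if_j^iF^i_-=0$ for $j=1,2,3$. This says that the $L^2$-orthogonal projection onto $W$ preserves $\cH^+$ and $\cH^-$, which proves (a).

(b) By \cite[Section 4]{AV}, the spaces $\cH^+$ of the hyperK\"ahler metrics in a deformation class are exactly the positive $3$-planes that are not orthogonal to any MBM class. If $W$ splits as in (a), then so does $W^\perp$, and both are non-degenerate. If one of them is negative definite, it lies in $\cH^-$ and so contains no MBM class.

Conversely, consider the $3$-planes $V_1\oplus V_2$, where $V_1\subset W$ and $V_2\subset W^\perp$ are maximal positive subspaces. The space $W$ splits with respect to each of them. By hypothesis, every MBM class has a non-zero component in one of $W$, $W^\perp$ that is not negative definite. So the pairs $(V_1,V_2)$ orthogonal to that class form a closed nowhere dense set. There are countably many MBM classes, and Baire's theorem gives a pair orthogonal to none of them.
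\end{proof}

\section{Examples}\label{examples}

\subsection{Examples over a fixed hyperK\"ahler manifold}
Let $M$ be compact and irreducible hyperK\"ahler, and let $e$ be injective.

If $W\subset\cH^+$ then $\Theta=0$ for the critical pair, and $\hat g$ is one of Fowdar's metrics. Theorem \ref{main} gives infinitely many further complete Einstein metrics with the same cusp.

Fowdar also constructs hypercomplex structures on two kinds of $\T^4$ bundles \cite{Fowdar}. For the first kind $W=\cH^+\oplus\R\gamma$ with $\gamma\in\cH^-$, and for the second $W\subset\cH^-$. When the four classes are independent, both kinds satisfy Theorem \ref{lattice}(a). So their products with $\R$ carry complete Einstein metrics as in Theorem \ref{main}.

If the Euler classes form a basis of $H^2(M,\mathbb Z)$, then $W=H^2(M,\R)$ and the criterion holds for every hyperK\"ahler metric on $M$.

\subsection{Examples over K3 surfaces}
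Section \ref{obstruction} shows that the base of an Einstein cusp asymptotic to \eqref{cusp} must be Ricci-flat. Every Ricci-flat metric on the K3 manifold is hyperK\"ahler \cite{Hitchin}. So Theorem \ref{lattice}(b) lists all torus bundles over K3 that carry such a cusp, for any choice of $g_M$, $\theta$ and $h$. For circle bundles it reads as follows.

\begin{Prop}
Let $Y$ be the circle bundle over the K3 manifold with primitive integral Euler class $\alpha$. Then $\R\times Y$ has a complete Einstein metric that is asymptotic, as $t\to-\infty$, to some metric of the form \eqref{cusp} if and only if $\alpha^2\notin\{0,-2\}$.
\end{Prop}

The case $\alpha^2>0$ is the Calabi ansatz. The cases $\alpha^2\leq-4$ cannot be obtained from formula \eqref{cusp} itself. More generally, suppose that $W\cap\cH^-\neq0$ on a K3 surface. If $\Theta$ vanished, there would be a non-zero anti-self-dual harmonic form of constant length. It would define an almost K\"ahler structure for the opposite orientation. By Sekigawa's theorem \cite{Sekigawa}, a compact almost K\"ahler Einstein manifold of non-negative scalar curvature is K\"ahler. The form would therefore be parallel, which is impossible for holonomy $SU(2)$. So on these bundles $\hat g$ is never Einstein, and by Remark \ref{otherend} no Einstein metric is asymptotic to it as $t\to+\infty$.

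\begin{Rem}
For other bases the criterion is variational. Fix a basis of $\ft$, assume that $e$ is injective, and for a Ricci-flat metric $g$ let $F^i_g$ be the harmonic representatives of the Euler classes. Consider the scale invariant function
\[g\longmapsto\vol(g)^{4k/m}\det\Big(\frac1{\vol(g)}\int_M\langle F_g^i,F_g^j\rangle_g\Big).\]
Harmonic forms minimise the $L^2$ norm in their classes. So the derivative of this function along a trace-free $\kappa\in\ker\Delta_L$ is a non-zero multiple of the second integral in \eqref{critical}. Thus $Y$ admits a critical pair over $g_M$ exactly when $g_M$ is a critical point of this function on the space of Ricci-flat metrics. This parallels the variational description of nilsolitons \cite{Lauret}.
\end{Rem}

\end{document}
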